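\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Rank two bundles on curves of genus at most six]
{The universal moduli space of $\mathrm{SL}_2$-bundles is rational in genus at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mA}{{\mathbb A}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mT}{{\mathbb T}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\SU}{{\mathcal{SU}}}
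\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\maketitle

\begin{abstract}
Using Pfaffian and spinorial presentations of sheaves on del Pezzo surfaces,
we prove that the moduli space of pairs $(C,F)$, where $C$ is a smooth curve of
genus $g$ and $F$ is a stable bundle of rank two with trivial determinant,
is birational to $\mP^{6g-6}$ for $2\le g\le 6$.
\end{abstract}

\section{Introduction}

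The ground field is $\mC$.

For a smooth projective curve $C$ of genus $g\ge2$, let $\SU_C(2)$ be the moduli
space of semistable bundles of rank two on $C$ with trivial determinant. When the
curve varies, one obtains the \emph{universal moduli space} $\SU_g$, whose points
are the isomorphism classes of pairs $(C,F)$ with $F$ stable of rank two and
$\det F\simeq\sO_C$ (see \cite{Pa}). It is irreducible of dimension $6g-6$ and
dominates the moduli space $\sM_g$ of curves.

The base $\sM_g$ is rational for $g\le 6$, by the work of Igusa \cite{Ig},
Katsylo \cite{Ka3,Ka5} and Shepherd-Barron \cite{SB4,SB6}. Recently R\'{\i}os
Ortiz \cite{RO} proved that it is stably rational for $g\le10$. As for the fibers,
King and Schofield \cite{KS} proved that moduli spaces of bundles with fixed
determinant are rational when the rank and the degree are coprime. Their theorem
leaves out $\SU_C(2)$, which is $\mP^3$ for $g=2$ and Coble's quartic sixfold for a
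plane quartic \cite{NR,NR2}. The rationality problem for $\SU_g$ is therefore not
answered by the fibration over $\sM_g$ once $g\ge3$. Unirational parametrizations
of universal moduli spaces of bundles were constructed by Saha \cite{Sa}, but we
know of no earlier proof that $\SU_g$ is rational for any $g\ge3$.

Our result is the following.

\begin{thm}\label{main}
$\SU_g$ is rational for $2\le g\le 6$.
\end{thm}

The case $g=2$ follows quickly from \cite{Ig,NR}. For $g\ge3$ we do not use the
rationality of $\sM_g$, and we make no assertion about an individual fiber
$\SU_C(2)$. We do not treat $g\ge7$.

The paper has three parts. Section \ref{prelim} collects facts on birational
quotients, Pfaffian curves and spinor bundles. In Section \ref{models} we prove
that $\SU_g$ is birational to the following quotient:
\[
\begin{array}{c|c|c}
g&\text{parameter space}&\text{group}\\ \hline
3&\wedge^2\mC^4\otimes\Sym^2\mC^3&\GL_4\times\GL_3\\
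4&\wedge^2\mC^6\otimes\mC^4&\GL_6\times\GO_4\\
5&\Hom(\mC^5\otimes\mC^2,\mC^8)&\GL_5\times\GL_2\times\Spin_8\\
6&\mathrm{OG}(10,20)&\text{a finite extension of }\SL_2^5
\end{array}
\]
Section \ref{rat} shows that these four quotients are rational.

We outline the argument. In genus $3$ and $4$ the bundle is the cokernel of a
skew-symmetric matrix; such presentations are studied in general by Beauville
\cite{Be}. In genus $5$ the curve is the base locus of a net of quadrics, and the
bundle singles out a conic in the net. It consists of the quadrics whose spinor
bundle has a non-zero map to $F\otimes\omega_C$. The half-spin representation of
$\Spin_8$ is recovered from these maps (Proposition \ref{model5}). In genus $6$ the
curve is the locus where two Lagrangian bundles on the quintic del Pezzo surface
fail to be transversal. One of them is constant, and the other is built from the
five conic fibrations (Proposition \ref{model6}).

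In odd genus, dividing by the orthogonal group leaves a double cover
$y^2=\det b$ of a space of quadratic forms. We pass to a slice on which this
equation can be solved equivariantly. In genus $3$ the slice is defined by a conic
covariant, a device also used for $\sM_3$ in \cite{Ka3}.

In even genus both quotients reduce to invariants of the wreath product
$\SL_2\wr\fS_n$, for $n=3$ and $n=5$. Such groups also occur in the study of
symplectic matrix invariants (compare \cite{Sal}). The difficulty is a quaternion
algebra over the field of invariants. We use $2n$ free parameters to choose a
quadratic subfield of it after an extension of degree $n$. The variety of these
choices is rational by rational interpolation (Lemma \ref{interp}), and the choice
reduces the group to a finite extension of a torus. In genus $4$ our model is a
projective bundle over the moduli space of Pfaffian cubic surfaces. Han \cite{Ha}
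described Pfaffian bundles on cubic surfaces by inscribed pentahedra and obtained a
closely related rationality theorem; our argument is independent of his.

\section{Quotients, Pfaffian curves and spinors}\label{prelim}

\subsection{Birational quotients}~

For an action of a linear algebraic group $\Gamma$ on an irreducible variety $X$,
we write $X/\Gamma$ for a variety with function field $\mC(X)^\Gamma$. The sign
$\sim$ denotes birational equivalence, and $\mP(V)$ is the space of lines in $V$.
The following facts are standard; see \cite[\S3]{CS}.

\begin{lem}\label{tools}
\begin{enumerate}[$(1)$]
\item {\rm(Slices.)} If $X\dashrightarrow\Gamma/H$ is equivariant and the fiber
$X_0$ over the base point is irreducible, then $X/\Gamma\sim X_0/H$.
\item {\rm(No-name lemma.)} If $\Gamma$ acts generically freely on $X$, then every
$\Gamma$-linearized vector bundle on $X$ is equivariantly trivial over a dense
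invariant open subset.
\item If $B$ and $Y$ are generically free representations of $\Gamma$, then
$B/\Gamma\times\mA^{\dim Y}\sim Y/\Gamma\times\mA^{\dim B}$.
\end{enumerate}
\end{lem}

The next lemma allows us to identify a model of $\SU_g$ without checking stability.

\begin{lem}\label{criterion}
Let $g\ge3$. Let $(C_p,F_p)_{p\in P}$ be a family of smooth curves of genus $g$
with rank two bundles of trivial determinant, over an irreducible
$\Gamma$-variety $P$. Assume that
\begin{enumerate}[$(a)$]
\item two points of $P$ give isomorphic pairs if and only if they lie in the same
orbit, and
\item every orbit has codimension at least $6g-6$.
\end{enumerate}
Then $P/\Gamma\sim\SU_g$.
\end{lem}

\begin{proof}
A bundle that is not stable is an extension of $L^{-1}$ by $L$ with $\deg L\ge0$,
and then $h^1(L^2)\le g$. Hence the pairs $(C,F)$ with $F$ not stable lie in
countably many families of dimension at most
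\[
(3g-3)+g+(g-1)<6g-6.
\]
By (a) and (b), the points of $P$ giving a member of one such family lie in a proper
closed subset. So $F_p$ is stable for some $p$, and hence for general $p$. By (a),
the classifying map induces a generically injective map
$P/\Gamma\dashrightarrow\SU_g$. It is dominant by (b), and so it is birational.
\end{proof}

\subsection{Pfaffian curves}~

Let $S$ be an integral surface. We recall two forms of the same construction
(compare \cite{Be,EPW}).

\begin{lem}\label{pfaff}
\begin{enumerate}[$(1)$]
\item Let $C\subset S$ be a smooth Cartier divisor, and let
$\varphi\colon\sA^*(-C)\to\sA$ be a skew-symmetric map of vector bundles whose
Pfaffian defines $C$. Then the cokernel of $\varphi$ is a rank two bundle on $C$
with trivial determinant.
\item Let $N$ be a non-degenerate quadratic space. Let
$\Lambda_1,\Lambda_2\subset N\otimes\sO_S$ be generically transversal Lagrangian
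subbundles whose fibers belong to the same family. Then $\Lambda_1\to\Lambda_2^*$
is locally given by a skew-symmetric matrix. Its Pfaffian defines a divisor $C$ with
$\sO(2C)\simeq\det\Lambda_1^*\otimes\det\Lambda_2^*$. If $C$ is smooth, then
$\sK=\Lambda_{1|C}\cap\Lambda_{2|C}$ is a rank two bundle,
$\det\sK^*\simeq\sO_C(C)$, and there is an exact sequence
\[
0\to\Lambda_1\to\Lambda_2^*\to\sK^*\to0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In (2), choose locally a Lagrangian complement to both subbundles. Then $\Lambda_1$
is the graph of a skew-symmetric map $\Lambda_2\to\Lambda_2^*$.

In both cases the corank along $C$ is exactly two, since a Pfaffian vanishes to
order at least two where the corank is at least four. So the matrix is locally the
direct sum of an invertible matrix and
$\left(\begin{smallmatrix}0&f\\-f&0\end{smallmatrix}\right)$, where $f$ is an
equation of $C$. Thus the kernel $\sK$ on $C$ and the cokernel are rank two bundles
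on $C$.

Extend two local sections of $\sK$ to $S$ and pair them; in (2) we extend one in
$\Lambda_1$ and the other in $\Lambda_2$. The result vanishes on $C$, and its normal
derivative does not depend on the extensions. By the local form this gives an
isomorphism $\wedge^2\sK\simeq\sO_C(-C)$ in (2). In (1) the pairing has values in
$\sO(-C)$, so $\wedge^2\sK\simeq\sO_C(-2C)$, and the cokernel is $\sK^*(-C)$.
\end{proof}

The singular locus of the Pfaffian hypersurface has codimension $6$ in the space of
skew-symmetric matrices. Hence, by Bertini's theorem and Kleiman's transversality
theorem \cite{Kl}, the Pfaffian curves considered below are smooth for general
values of the parameters.

\subsection{Spinor bundles}~

Let $Q\subset\mP^4$ be a smooth quadric, let $\Sigma$ be the four-dimensional
representation of its spin group, and let $\sS\subset\Sigma\otimes\sO_Q$ be the
spinor bundle. We recall from \cite{Ot} that $\sS$ is stable of rank two with
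$\sS^*\simeq\sS(1)$. We also have $\Sym^2\sS\simeq\Omega_Q$, and a resolution
\begin{equation}\label{ulrich}
0\to\sO_{\mP^4}(-1)^{4}\to\Sigma^*\otimes\sO_{\mP^4}\to\sS^*\to0.
\end{equation}
The following lemma is familiar from the study of intersections of two quadrics
(compare \cite{BO}).

\begin{lem}\label{orth}
Let $Q\ne Q'$ be smooth quadrics in $\mP^4$ with spinor bundles $\sS,\sS'$, and let
$Y=Q\cap Q'$. Then:
\begin{enumerate}[$(1)$]
\item $H^\bullet(Y,\sS\otimes\sS')=H^\bullet(Y,\sS^*\otimes\sS')=0$;
\item $H^\bullet(Y,\sS)=0$ and $H^0(Y,\sS^*)=\Sigma^*$;
\item $\End(\sS_{|Y})=\mC$.
\end{enumerate}
\end{lem}

\begin{proof}
The equations of $Q$ and $Q'$ form a regular sequence. So the tensor product of the
two resolutions \eqref{ulrich} resolves $\sS^*\otimes\sS'^*$ by sums of $\sO(-2)$,
$\sO(-1)$ and $\sO$. After twisting by $-1$ or $-2$, all terms are acyclic on
$\mP^4$. This proves (1). Tensoring \eqref{ulrich} with $\sO(-2)\to\sO$, the
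resolution of $\sO_{Q'}$, proves (2) in the same way.

For (3), write $\sS^*\otimes\sS=\sO_Q\oplus\Omega_Q(1)$. We have
$H^0(\Omega_Q(1))=0$ because $\sS$ is simple, and $H^1(\Omega_Q(-1))=0$ by Nakano
vanishing. Hence $H^0(\Omega_Q(1)_{|Y})=0$.
\end{proof}

We also recall some facts on triality \cite{Ch}. Let $(W,q)$ be a non-degenerate
quadratic space of dimension $8$, with bilinear form $\langle\ ,\ \rangle$ and
half-spin representations $\Delta^\pm$. The space $\Delta^+$ carries an invariant
quadratic form. For a non-zero isotropic $w\in W$, the kernel $\Lambda(w)$ of the
Clifford multiplication $w\colon\Delta^+\to\Delta^-$ is Lagrangian, and all the
$\Lambda(w)$ belong to one family. Moreover,
\begin{equation}\label{incidence}
\Lambda(w)\cap\Lambda(w')\ne0\iff\langle w,w'\rangle=0,
\end{equation}
and in this case the intersection is a plane if $w,w'$ are independent.

Let $W_5\subset W$ be non-degenerate of dimension $5$. Then
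$\Delta^+=\Sigma\otimes R$ under $\Spin(W_5)\times\Spin(W_5^\perp)$, with
$\dim R=2$. For isotropic $w\in W_5$, the space $\Lambda(w)$ is stable under
$\Spin(W_5^\perp)$ and under the stabilizer of $[w]$ in $\Spin(W_5)$. Hence
\begin{equation}\label{restr}
\Lambda(w)=\sS_{[w]}\otimes R,
\end{equation}
where $\sS$ is the spinor bundle of the quadric in $\mP(W_5)$.

\section{Birational models of $\SU_g$}\label{models}

All curves in this section are canonically embedded. Every isomorphism between two
of them is therefore induced by a projective transformation. In each application of
Lemma \ref{criterion} it is clear that points of one orbit give isomorphic pairs,
and we only prove the converse.

\subsection{Genus $3$ and $4$: skew-symmetric matrices}~

For $g=3$ let $S=\mP^2$, $e=2$ and $G_S=\GL_3$. For $g=4$ let $S\subset\mP^3$ be a
smooth quadric, $e=1$, and let $G_S=\GO_4$ be its group of similitudes. Let $T$ be a
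vector space of dimension $2g-2$, and put $W=H^0(S,\sO(e))$.

\begin{prop}\label{model34}
For $g=3,4$, we have $\SU_g\sim(\wedge^2T\otimes W)/(\GL(T)\times G_S)$.
\end{prop}

\begin{proof}
Let $P$ be the open set of $\varphi\in\wedge^2T\otimes W$ whose Pfaffian defines a
smooth curve $C\subset S$. This is a canonical curve of genus $g$. By Lemma
\ref{pfaff} (1), the sequence
\[
0\to T^*\otimes\sO_S(-e-1)\xrightarrow{\ \varphi\ }T\otimes\sO_S(-1)\to F\to0
\]
defines a rank two bundle $F$ on $C$ with trivial determinant.

Suppose that $\varphi$ and $\varphi'$ give isomorphic pairs. A canonical curve of
genus $4$ lies on only one quadric, so in both cases we may assume $C=C'$ and
$F\simeq F'$ after applying an element of $G_S$. Since $T=H^0(F(1))$, we may assume
after applying an element of $\GL(T)$ that $\varphi$ and $\varphi'$ have the same
image. Then $\varphi'=\varphi h$ with $h\in\GL(T^*)$, and skew-symmetry gives
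${}^th\varphi=\varphi h$. Choose a square root $h_1$ of $h$ which is a polynomial in
$h$. Then $\varphi'={}^th_1\varphi h_1$, so $\varphi'$ is in the orbit of $\varphi$.

A one-dimensional group of scalars acts trivially. So the orbits have codimension at
least $36-24=12$ for $g=3$, and at least $60-42=18$ for $g=4$. Lemma \ref{criterion}
applies.
\end{proof}

\subsection{Genus $5$: triality}~

Let $V$ and $A$ have dimensions $5$ and $2$, and let $(W,q)$ be as in
\eqref{incidence}. For $\pi\in\Hom(V\otimes A,W)$ and $a\in A$, put
\[
q_a(v)=q(\pi(v\otimes a)),\qquad Q_a=\{q_a=0\}\subset\mP(V).
\]
Let $P$ be the open set of those $\pi$ which satisfy the following conditions:
\begin{enumerate}[(i)]
\item $\pi$ is surjective, and its kernel contains no non-zero decomposable tensor;
\item the $Q_a$ span a net whose base scheme is a smooth curve $C$, and $Q_a$ is
smooth for general $a$;
\item for general $a_1,a_2$, the plane $\pi(V\otimes a_1)\cap\pi(V\otimes a_2)$
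contains a non-isotropic vector.
\end{enumerate}
A general $\pi$ satisfies them. Indeed, for fixed $v\ne0$ the restriction map to
$\Hom(v\otimes A,W)$ is surjective. In the latter space the non-injective maps have
codimension $7$, and the three equations of isotropy are transversal at injective
maps. This gives (i), and the smoothness of $C$ follows by generic smoothness. The
other conditions hold because $\pi(V\otimes a_1)$ and $\pi(V\otimes a_2)$ are general
subspaces of $W$.

For $\pi\in P$, the curve $C$ has genus $5$, and the $Q_a$ form a smooth conic
$\Theta$ in the net. For $[v]\in C$, the plane $\pi(v\otimes A)$ is isotropic, so it
annihilates a plane $\sK_{[v]}\subset\Delta^+$. We put $F=\sK^*(-1)$.

If $Q_a$ is smooth, then $\Spin(V,q_a)$ acts on $\Delta^+$ through
$v\mapsto\pi(v\otimes a)$, and we write $\Delta^+=\Sigma_a\otimes R_a$. By
\eqref{restr}, the spaces $\Lambda(\pi(v\otimes a))$ form the bundle
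$\sS_a\otimes R_a$ on $Q_a$.

Take two distinct smooth members $Q_1=Q_{a_1}$ and $Q_2=Q_{a_2}$ of $\Theta$. The
surface $Y=Q_1\cap Q_2$ is integral, since it contains the smooth connected curve $C$
as an ample Cartier divisor. By \eqref{incidence}, the Pfaffian divisor of the two
Lagrangian bundles $\sS_i\otimes R_i$ on $Y$ is supported on $C$. Twice its class is
$\sO_Y(4)$, so it is equal to $C$. By Lemma \ref{pfaff} (2), $F$ has trivial
determinant and there is an exact sequence on $Y$:
\begin{equation}\label{res5}
0\to\sS_1\otimes R_1\to\sS_2^*\otimes R_2^*\to F(1)\to0.
\end{equation}

\begin{lem}\label{conic}
Let $Q$ be a smooth member of the net, with spinor bundle $\sS_Q$.
\begin{enumerate}[$(1)$]
\item If $Q\notin\Theta$, then $\Hom(\sS_Q^*,F(1))=0$.
\item If $Q=Q_a$, then $\Hom(\sS_Q^*,F(1))=R_a^*$. Moreover
$H^0(F(1))=(\Delta^+)^*$, and the decomposition
$(\Delta^+)^*=\Sigma_a^*\otimes R_a^*$ is the evaluation isomorphism
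\[
H^0(Q,\sS_Q^*)\otimes\Hom(\sS_Q^*,F(1))\to H^0(F(1)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), a general pencil through $Q$ in the net meets $\Theta$ in two distinct smooth
quadrics $Q_1,Q_2$, and $Y=Q\cap Q_1=Q\cap Q_2$. Tensor \eqref{res5} with $\sS_Q$ and
apply Lemma \ref{orth} (1).

For (2), take $Q_2=Q$. Tensoring \eqref{res5} with $\sS_2$ and applying Lemma
\ref{orth} (1) and (3), we get the first assertion. The others follow from
\eqref{res5} and Lemma \ref{orth} (2).
\end{proof}

\begin{prop}\label{model5}
We have
\[
\SU_5\sim\Hom(V\otimes A,W)/(\GL(V)\times\GL(A)\times\Spin(W)).
\]
\end{prop}

\begin{proof}
A one-dimensional group of scalars acts trivially, so the orbits have codimension at
least $80-56=24$. It remains to prove that two points $\pi,\pi'\in P$ giving
isomorphic pairs lie in one orbit.

\smallskip\noindent{\bf Step 1.} \emph{We may assume that $q_a=q'_a$ for all $a$.}

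Using $\GL(V)$, we arrange that $C=C'$ and $F\simeq F'$. Then $\Theta=\Theta'$ by
Lemma \ref{conic}. Two quadratic parametrizations of the cone over a smooth conic
differ by an element of $\GL(A)$.

\smallskip\noindent{\bf Step 2.} \emph{We have $\pi^*q=\pi'^*q$.}

By Lemma \ref{conic} (2), an isomorphism $F\simeq F'$ induces a linear automorphism
$\psi$ of $\Delta^+$. For every smooth $Q_a$, it has the form
\begin{equation}\label{psi}
\psi=1\otimes\psi_a\colon\Sigma_a\otimes R_a\to\Sigma_a\otimes R'_a.
\end{equation}
In particular, $\psi$ takes $\Lambda(\pi(v\otimes a))$ to $\Lambda(\pi'(v\otimes a))$
for all $[v]\in Q_a$. Fix general $a_1,a_2$ and put
\[
b(v,w)=\langle\pi(v\otimes a_1),\pi(w\otimes a_2)\rangle.
\]
Define $b'$ in the same way. By \eqref{incidence}, $b$ and $b'$ have the same zeros on
$Q_1\times Q_2$. A divisor of bidegree $(1,1)$ on $Q_1\times Q_2$ is reduced, so $b$
and $b'$ are proportional. Both have the non-zero symmetric part
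$\frac12(q_{a_1+a_2}-q_{a_1}-q_{a_2})$. Hence $b=b'$, and with Step 1 this gives the
assertion.

\smallskip\noindent{\bf Step 3.} \emph{Conclusion.}

By Step 2 and surjectivity, $\pi'=\gamma\pi$ with $\gamma\in\Or(W)$. We must show that
$\det\gamma=1$. Suppose not. Conjugation by $\gamma$ then interchanges the two
half-spin representations. So \eqref{psi} gives an isomorphism $\Delta^+\to\Delta^-$
which commutes with $\so(\pi(V\otimes a_1))$ and $\so(\pi(V\otimes a_2))$.

Let $w_0$ be a non-isotropic vector as in (iii). Since the two subspaces span $W$, the
sum of these Lie algebras contains $w_0\wedge W$, which generates $\so(W)$. Thus
$\Delta^+\simeq\Delta^-$ as $\so(W)$-modules, a contradiction.
\end{proof}

\subsection{Genus $6$: Lagrangian subspaces}~

Let $S\subset\mP^5$ be the smooth quintic del Pezzo surface. We recall the following
from \cite[\S8.5]{Do}. It has five conic fibrations $S\to\mP(U_i)$, each with three
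singular fibers, and their classes satisfy $\sum c_i=-2K_S$. They are permuted by
$\Aut S=\fS_5$. The ideal of $S$ is generated by the five Pfaffians of a
skew-symmetric $5\times5$ matrix of linear forms, whose rows generate the syzygies.

Fix identifications $U_i=\mC^2$, and let $R_i=\mC^2$. We give $R_i\otimes U_i$ the
quadratic form $q_i=\det$, and put
\[
N=\bigoplus_{i=1}^5R_i\otimes U_i,\qquad q=\sum_{i=1}^5 q_i,\qquad
\sL=\bigoplus_{i=1}^5R_i\otimes\sO_S(-c_i).
\]
Then $\sL$ is a Lagrangian subbundle of $N\otimes\sO_S$. Let $X$ be the
$45$-dimensional family of Lagrangian subspaces of $N$ which contains its fibers.

The group $(\SL_2\times\SL_2)\wr\fS_5$ acts on $N$ and on $X$. Through its action on
the $U_i$, it maps onto $\PGL_2\wr\fS_5$. The action of $\Aut S$ on $\prod\mP(U_i)$
embeds $\Aut S$ in $\PGL_2\wr\fS_5$. Let $\Gamma$ be the preimage of $\Aut S$. Its
identity component is $\Gamma^0=\prod\SL(R_i)$, and it preserves $\sL$.

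We shall use an affine chart of $X$. Put $R=\bigoplus R_i$, and let $u,u'$ be the
standard basis of $\mC^2$. The Lagrangian subspaces transversal to $R\otimes u'$ are
the graphs of the elements $x\in\wedge^2R$, where $R\otimes u$ is identified with
$R^*$. We write $x$ as a matrix of $2\times2$ blocks $x_{ij}$. On the graph $L$ of $x$
we have
\begin{equation}\label{chart}
\Bigl(\sum t_iq_i\Bigr)_{|L}(\xi)=\sum_{i<j}(t_i-t_j)\,{}^t\xi_i\,x_{ij}\,\xi_j
\qquad(\xi\in R^*).
\end{equation}

\begin{prop}\label{model6}
We have $\SU_6\sim X/\Gamma$.
\end{prop}

\begin{proof}
Let $P$ be the set of $L\in X$ with the following two properties. The Pfaffian divisor
$C$ of $\sL$ and $L\otimes\sO_S$ is smooth, and $\sum q_{i|L}=0$ is the only linear
relation among the $q_{i|L}$. By Kleiman's theorem and \eqref{chart}, $P$ is a dense
open set. By Lemma \ref{pfaff} (2), $C$ belongs to $|-2K_S|$, so it is a canonical
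curve of genus $6$. The same lemma gives an exact sequence
\begin{equation}\label{res6}
0\to\sL\to L^*\otimes\sO_S\to F(1)\to0,
\end{equation}
where $F$ is a rank two bundle on $C$ with trivial determinant.

It is well known that $C$ determines $S$ (see \cite{SB6}); here is a short argument.
The ideal of $C$ is generated by that of $S$ and one more quadric. Since the ideal of
$S$ is prime, the linear syzygies among the quadrics through $C$ involve only quadrics
through $S$. They involve all of these: otherwise, in a suitable basis, a column of
the $5\times5$ matrix would vanish, and so would four of its Pfaffians.

Suppose that $L$ and $L'$ give isomorphic pairs. By the above, after applying an
element of $\Gamma$, we may assume that $C=C'$ and $F\simeq F'$. The bundles
$\sO_S(-c_i)$ are acyclic, so $L^*=H^0(F(1))$. Hence the two sequences \eqref{res6}
are isomorphic. We have $\Aut\sL=\prod\GL(R_i)$, because $c_i-c_j$ is not effective
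for $i\ne j$. The inclusion $L\subset N=H^0(\sL^*)$ is recovered by dualizing the first
map of \eqref{res6}. Therefore $L'=gL$ for some $g=(g_i)\in\prod\GL(R_i)$.

Since $L'$ is isotropic, we have $\sum\det(g_i)q_{i|L}=0$. So the $\det g_i$ are all
equal, and after rescaling we have $g\in\Gamma^0$. Finally, the orbits have codimension
at least $45-15=30$, and Lemma \ref{criterion} applies.
\end{proof}

\section{The rationality proof}\label{rat}

\subsection{Genus $2$ and $3$}~

\begin{prop}\label{g2}
$\SU_2$ is rational.
\end{prop}

\begin{proof}
By \cite{NR}, $\SU_C(2)$ is the linear system of second order theta divisors on
$\mathrm{Pic}^1C$, which is a $\mP^3$. The hyperelliptic involution acts trivially on
it, since second order theta functions are even. So the universal moduli space of
semistable bundles has a Severi--Brauer threefold as its generic fiber over $\sM_2$.
The bundle $\sO_C^{2}$ gives a rational point of this fiber. Hence
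$\SU_2\sim\sM_2\times\mP^3$, which is rational by \cite{Ig}.
\end{proof}

\begin{prop}\label{g3}
$\SU_3$ is rational.
\end{prop}

\begin{proof}
We use Proposition \ref{model34}, with $W=\Sym^2E$ and $\dim E=3$. A general element of
$\wedge^2T\otimes W$ is an isomorphism $W^*\to\wedge^2T$, and $\SL(T)$ acts through
$\SO_6$. Taking the Gram matrix and the suitably normalized determinant, we obtain
\[
\SU_3\sim X/(\SL(E)\times\mG_m),\qquad
X=\{(m,y)\in\Sym^2W\times\mC\mid y^2=\det m\}.
\]
Here the scalars of both groups act through $t\cdot(m,y)=(tm,t^3y)$.

Regard $W$ as the space of symmetric $3\times3$ matrices. Let
$\kappa\colon\Sym^2W\to\Sym^2E^*$ be the equivariant linear map which takes the square
of $w\in W$ to the adjugate of $w$. We slice along
$(m,y)\mapsto[\kappa(m)]\in\mP(\Sym^2E^*)$. Let $w_0$ be the identity matrix. The
stabilizer of $[\kappa(w_0^2)]$ in $\SL(E)$ is $\SO_3\times\mu_3$, and $\mu_3$ acts
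through $\mG_m$. The slice is
\[
X_0=\{(m,y)\in X\mid m\in\Pi\},\qquad\Pi=\kappa^{-1}(\mC\,\kappa(w_0^2)).
\]

Write $W=\mC w_0\oplus W_5$, where $W_5$ consists of the traceless matrices. Then
\[
\Sym^2W=\mC w_0^2\oplus w_0W_5\oplus\Sym^2W_5,
\]
and $\kappa(w_0w)=-w/2$ for $w\in W_5$. It follows that $\Pi=\mC w_0^2\oplus\Pi'$ as an
$\SO_3$-module, where $\Pi'$ projects isomorphically onto $\Sym^2W_5$. For $m'\in\Pi'$,
let $\delta(m')$ be the determinant of this projection. The equation of $X_0$ is
\[
y^2=\det(m'+sw_0^2)=\det m'+s\,\delta(m').
\]
It can be solved for $s$. Thus $X_0$ is irreducible and equivariantly birational to
$\Sym^2W_5\oplus\mC$.

Let $V(d)$ be the space of binary forms of degree $d$. Then
$\Sym^2W_5=V(8)\oplus V(4)\oplus V(0)$. We use $\mG_m$ to normalize the component in
$V(0)$, and get
\[
\SU_3\sim(V(8)\oplus V(4)\oplus\mC)/\SO_3.
\]
Both $V(8)$ and $V(2)^{2}$ are generically free. The quotient of $V(2)^2$ is the space
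$\mA^3$ of Gram matrices. By Lemma \ref{tools},
\[
\SU_3\sim V(8)/\SO_3\times\mA^6\sim V(2)^2/\SO_3\times\mA^9\sim\mA^{12}.\qedhere
\]
\end{proof}

\subsection{Genus $5$}~

We shall repeatedly \emph{complete the square}. A general quadratic form $b$ on
$E_1\oplus E_2$ is equivalent to a triple $(b_1,\mu,b_2)$. Here $b_1=b_{|E_1}$, the
graph of $\mu\in\Hom(E_2,E_1)$ is $E_1^\perp$, and $b_2$ is the restriction of $b$ to
this graph, regarded as a form on $E_2$. The correspondence is birational and
$\GL(E_1)\times\GL(E_2)$-equivariant, and $\det b=\det b_1\det b_2$. The unipotent group
$\Hom(E_2,E_1)$ acts only by translating $\mu$.

\begin{prop}\label{g5}
$\SU_5$ is rational.
\end{prop}

\begin{proof}
We start from Proposition \ref{model5}.

\smallskip\noindent{\bf Step 1.} \emph{Reduction to two orthogonal groups of rank one.}

The kernel of a general $\pi$ is a plane $K\subset V\otimes A$ for which
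$K\otimes A^*\to V$ is injective. Such planes form one orbit. We fix one of them and
write $V=(K\otimes A^*)\oplus\mC$. Then
\[
\overline W:=(V\otimes A)/K=(K\otimes\fs)\oplus A,\qquad\fs=\End(A)/\mC.
\]
The stabilizer of $K$ acts on $\overline W$ through
$H=(\GL(K)\times\GL(A))\ltimes U$, where $U=K\otimes A^*$ is naturally a subspace of
$\Hom(A,K\otimes\fs)$. Dividing the isomorphisms $\overline W\to W$ by $\SO(W)$, we get
\[
\SU_5\sim\{(b,y)\in\Sym^2\overline W{}^*\times\det\overline W{}^*\mid y^2=\det b\}/H.
\]

Complete the square with $E_1=K\otimes\fs$ and $E_2=A$, and divide by $U$. This leaves a
form on $K\otimes\fs$, a form $\beta$ on $A$, and an element of
\[
M=\Hom(A,K\otimes\fs)/U.
\]
We fix $\beta$, which reduces $\GL(A)$ to $\Or(A)$. Under this group
$\fs=\fs_1\oplus\fs_2$, where $\fs_1$ is the line of skew-symmetric matrices and $\fs_2$
is the plane of traceless symmetric matrices. Put $K'=K\otimes\fs_1$ and
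$Z=K\otimes\fs_2$.

Completing the square on $K'\oplus Z$, we obtain a form $\gamma$ on $K'$, a form $b_Z$
on $Z$, and an element of $M'=\Hom(Z,K')$. We fix $\gamma$, which reduces $\GL(K)$ to
$\Or(K)$. The element $(-1,-1)$ acts trivially on all the data. So, with
\[
G=(\Or(K)\times\Or(A))/\{\pm(1,1)\},\qquad B=M\oplus M',
\]
we have $\SU_5\sim(B\times X')/G$, where
\[
X'=\{(b_Z,y)\mid y^2=\det\gamma\,\det\beta\,\det b_Z\}.
\]

\smallskip\noindent{\bf Step 2.} \emph{$G$ acts generically freely on $B$.}

The plane $J=\Hom(\fs_2,\fs_1)$ is a faithful orthogonal representation of
$\Or(A)/\{\pm1\}$. Similarly $\End K=\mC\oplus\det K\oplus K_2$, where $K_2$ is a
faithful two-dimensional representation of $\Or(K)/\{\pm1\}$. Thus
\[
M'=J\oplus(\det K\otimes J)\oplus(K_2\otimes J).
\]
Let $(k,h)$ fix a general element $(j_1,j_2,j_3)$. Then $hj_1=j_1$ and
$hj_2=\det(k)j_2$. Since $j_1$ and $j_2$ are not orthogonal, we have $\det k=1$. Since
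they are independent, $h=\pm1$. Since $j_3$ has rank two, $k=\pm1$. Finally, $(1,-1)$
acts on $M$ by $-1$.

\smallskip\noindent{\bf Step 3.} \emph{We have $\SU_5\sim B/G\times\mA^{10}$.}

The space $\Hom(K'\oplus A,Z)$ is a representation of $G$. By Step 2 and the no-name
lemma, there is an equivariant isomorphism of vector bundles $K'\oplus A\simeq Z$ over a
dense open subset of $B$. We use it to regard $b_Z$ as a form on $K'\oplus A$, and
complete the square again to obtain $(\gamma',\nu,\beta')$. Now $y$ lies in
$(\det K'^*\otimes\det A^*)^{\otimes2}$, and the equation is
\[
y^2=\det\gamma\,\det\beta\,\det\gamma'\,\det\beta'.
\]
The function $\lambda=y/(\det\gamma'\det\beta)$ is therefore invariant. Replace
$(\gamma',y)$ by $(\gamma'',\lambda)$, where $\gamma''=\lambda\gamma'$. The equation
becomes
\[
\det\gamma''\,\det\beta=\det\gamma\,\det\beta'.
\]
This is a quadric cone of rank six in the variables $(\gamma'',\beta')$. It contains the
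non-zero invariant vector $(\gamma,\beta)$. Linear projection along this vector maps the
cone birationally and equivariantly onto a five-dimensional representation of $G$.
Together with $\nu$ and $\lambda$, this gives a representation of dimension $10$. The
assertion follows from the no-name lemma.

\smallskip\noindent{\bf Step 4.} \emph{Conclusion.}

Consider the five-dimensional representation $Y=\Hom(A,K)\oplus\det K$ of $G$, with
coordinates $(x,s)$. The identity component of $G$ is a torus acting faithfully on $Y$,
and its field of invariants is $\mC(\tr({}^txx),\det x,s)$. The component group
$(\mZ/2)^2$ changes the signs of $\det x$ and $s$ independently. Hence $Y$ is generically
free and $Y/G$ is rational. By Lemma \ref{tools} (3), $B/G\times\mA^5$ is rational. By
Step 3, so is $\SU_5$.
\end{proof}

\subsection{Invariants of a wreath product}\label{wreath}~

Let $R=R_1\oplus\dots\oplus R_n$ with $R_i=\mC^2$, and write
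\[
\wedge^2R=\bigoplus_i\wedge^2R_i\oplus\Xi_n,\qquad
\Xi_n=\bigoplus_{i<j}R_i\wedge R_j.
\]
An element of $\Xi_n$ is a collection of $2\times2$ matrices $x_{ij}=-{}^tx_{ji}$,
$i\ne j$, and $\GL_2^n$ acts by $x_{ij}\mapsto g_ix_{ij}{}^tg_j$. In this subsection we
put
\[
G=(\GL_2\wr\fS_n)/\{\pm1\},\qquad
(n,V)=(3,\Xi_3\oplus\Xi_3)\ \text{ or }\ (5,\Xi_5).
\]
For $n=3$ we denote the blocks of the second summand by $x'_{ij}$. Our aim is the
following.

\begin{prop}\label{key}
$V/(\SL_2\wr\fS_n)\times\mA^n$ is rational.
\end{prop}

We need two lemmas.

\begin{lem}\label{free}
$G$ acts generically freely on $V$.
\end{lem}

\begin{proof}
Consider the $\GL_2^n$-invariant functions
\begin{equation}\label{ratios}
\frac{\det x_{ij}}{\det x'_{ij}}\quad(n=3),\qquad
\frac{\det x_{ij}\det x_{kl}}{\det x_{ik}\det x_{jl}}\quad(n=5).
\end{equation}
A three-cycle acts non-trivially on them, so $\fS_n$ acts faithfully. Hence the
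stabilizer of a general point consists of elements $(g_i)\in\GL_2^n$.

For $n=3$, the matrix $g_1$ commutes with $x_{1j}(x'_{1j})^{-1}$ for $j=2,3$. For $n=5$,
it commutes with $x_{12}x_{32}^{-1}x_{3j}x_{1j}^{-1}$ for $j=4,5$. In each case this is a
general pair of matrices, so $g_1$ is a scalar. Then all the $g_i$ are scalars, and
$g_ig_j=1$ for $i\ne j$. Thus $(g_i)=\pm1$.
\end{proof}

Let $Z\subset\mP(\bigoplus\mathfrak{sl}(R_i))$ be the set of $[\xi_1,\dots,\xi_n]$ such
that the scalars $\xi_i^2$ are equal and non-zero. It is a homogeneous space for $G$ of
dimension $2n$. The stabilizer of the point given by $\xi_i=\mathrm{diag}(1,-1)$ is
\[
H=(\mT\rtimes(\mZ/2\times\fS_n))/\{\pm1\}.
\]
Here $\mT=\mG_m^{2n}$ is the diagonal torus, and $\mZ/2$ interchanges the two basis
vectors of every $R_i$ simultaneously.

\begin{lem}\label{interp}
We have $V/H\sim V/G\times\mA^{2n}$.
\end{lem}

\begin{proof}
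We have $V/H\sim(V\times Z)/G$. By Lemma \ref{free}, the generic fiber of this variety
over $V/G$ is the twist $Z_k$ of $Z$ by a $G$-torsor over $k=\mC(V)^G$. We show that
$Z_k$ is rational over $k$. For the facts on simple algebras we refer to \cite{GS}.

The twist of $\End R$ is a central simple $k$-algebra of degree $2n$. Its period divides
$2$, because $G\subset\GL(R)/\{\pm1\}$. Its index is then a power of $2$ dividing $2n$.
Since $n$ is odd, the algebra is $M_n(D)$ for a quaternion algebra $D$, possibly split.

The twist of $\prod\End R_i$ is a subalgebra of $M_n(D)$. Its center is a field $k'$ of
degree $n$ over $k$, and it is the centralizer of $k'$. It is therefore isomorphic to
$D\otimes_kk'$. Writing $D^0$ for the pure quaternions, we obtain
\[
Z_k=\{[\xi]\in\mP(D^0\otimes_kk')\mid\xi^2\text{ is a non-zero scalar}\}.
\]

Let $z$ be a primitive element of $k'/k$, and write $n=2m+1$. For
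$u_1,\dots,u_m\in D$, put $u(t)=t^m+u_1t^{m-1}+\dots+u_m$. We define a rational map
over $k$ by
\[
\mP(D^0)\times D^m\dashrightarrow Z_k,\qquad
([\xi_0],u_1,\dots,u_m)\mapsto[u(z)\,\xi_0\,u(z)^{-1}].
\]
It suffices to prove that this map is birational over $\bar k$.

Over $\bar k$ we have $D=\End\bar k^2$, and $z$ becomes a list of distinct numbers
$z_1,\dots,z_n$. Taking eigenlines identifies $Z$ birationally with the symmetric square
of $(\mP^1)^n$. Let $\mP^{2m+1}$ be the projective space of polynomials of degree at most
$m$ with values in $\bar k^2$. If $v,v'$ are eigenvectors of $\xi_0$, then $u(t)v$ and
$u(t)v'$ are arbitrary such polynomials with leading coefficients $v$ and $v'$. So the
source is birational to the symmetric square of $\mP^{2m+1}$, and our map is induced by
\[
\mP^{2m+1}\dashrightarrow(\mP^1)^n,\qquad[f]\mapsto([f(z_1)],\dots,[f(z_n)]).
\]
This is the classical problem of rational interpolation. If $f$ and $f'$ have the same
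image, then $\det(f,f')$ has degree at most $2m$ and has $n$ roots, so it vanishes. For
general $f$ this forces $[f']=[f]$. The dimensions agree, so the map is birational.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{key}$]
The representation $\bigoplus\wedge^2R_i$ of $G$ has an open orbit with stabilizer
$(\SL_2\wr\fS_n)/\{\pm1\}$. By Lemmas \ref{tools} and \ref{free}, we get
$V/(\SL_2\wr\fS_n)\sim V/G\times\mA^n$. By Lemma \ref{interp}, it remains to prove that
$V/H$ is rational.

\smallskip\noindent{\bf Step 1.} \emph{There is a generically free representation $B$ of
$H$ such that $V/H\sim B/H\times\mA^{r}$ with $r\ge3n+2$.}

Let $R^+$ and $R^-$ be the spans of the first and the second basis vectors of the $R_i$.
Write $V=V'\oplus V''$, where $V'$ consists of the diagonal entries of the blocks and
$V''$ of the off-diagonal entries. Then $d:=\dim V''$ is $12$ for $n=3$ and $20$ for
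$n=5$. Let $\varepsilon\in H$ act by $\pm1$ on $R^\pm$. It is central, acts trivially on
$V'$, and acts by $-1$ on $V''$.

The kernel of $\mT$ on $V'$ is $\{\pm1,\pm\varepsilon\}$. In \eqref{ratios}, replace the
determinants by the first diagonal entries, or by the second ones. The resulting
$\mT$-invariant functions show that $\mZ/2\times\fS_n$ acts faithfully on $V'/\mT$. Hence
$H/\langle\varepsilon\rangle$ acts generically freely on $V'$.

The character $\chi=\det R$ of $H$ satisfies $\chi(\varepsilon)=-1$, because $n$ is odd.
So $V''\otimes\chi^{-1}$ is a representation of $H/\langle\varepsilon\rangle$. By the
no-name lemma, $V$ is equivariantly birational to $V'\oplus\chi^{\oplus d}$. Taking ratios
of coordinates, we see that it is equivariantly birational to $B\times\mA^{d-1}$, where
$B=V'\oplus\chi$ is generically free. Finally, $d-1\ge3n+2$ in both cases.

\smallskip\noindent{\bf Step 2.} \emph{An auxiliary $H$-variety of dimension $3n+2$.}

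On $Y_0=\mP(R^+)\times\mP(R^-)$, consider the subbundle
$\sR=\sO(-1,0)\oplus\sO(0,-1)$ of $R\otimes\sO$. Let $Y$ be the total space of the
$H$-linearized bundle $(\sR\otimes\sR)\oplus\mC^n$, where $\mC^n$ is the permutation
representation of $\fS_n$.

The group $H$ has an open orbit on $Y_0$. Its stabilizer is $H_0\times\fS_n$, with
$H_0=(\mG_m^2\rtimes\mZ/2)/\{\pm1\}$. Hence
\[
Y/H\sim(\mC^2\otimes\mC^2)/H_0\times\mC^n/\fS_n.
\]
Normalize the diagonal entries of $(y_{ab})\in\mC^2\otimes\mC^2$ to be $1$. The remaining
subgroup $(\mZ/2)^2$ of $H_0$ changes the signs of $y_{12}+y_{21}$ and $y_{12}-y_{21}$
independently. So $H$ acts generically freely on $Y$, and $Y/H$ is rational. By the no-name
lemma, $(B\times Y)/H$ is rational.

\smallskip\noindent{\bf Step 3.} \emph{We have $(B\times Y)/H\sim B/H\times\mA^{3n+2}$.}

Let $H^+\subset H$ be the subgroup of index two which preserves $R^+$. The generic fiber of
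$(B\times Y_0)/H\dashrightarrow B/H$ is the Weil restriction, along the quadratic extension
$\mC(B)^{H^+}/\mC(B)^H$, of a twisted form of $\mP(R^+)$. Since $n$ is odd, $-1$ acts
trivially on $R^+\otimes\det R^+$, which is thus a representation of $H^+$. By the no-name
lemma, the twisted form is a projective space, and so its Weil restriction is rational.
Applying the no-name lemma to the vector bundle $Y\to Y_0$ gives the assertion.

\smallskip
By Steps 2 and 3, $B/H\times\mA^{3n+2}$ is rational. By Step 1, so is $V/H$.
\end{proof}

\subsection{Genus $4$}~

\begin{prop}\label{g4}
We have $\SU_4\sim(\Xi_3\oplus\Xi_3)/(\SL_2\wr\fS_3)\times\mA^3$. In particular, $\SU_4$ is
rational.
\end{prop}

\begin{proof}
We use Proposition \ref{model34}, with $\dim T=6$. Let $\sU$ be the tautological bundle on
$\Gr=\Gr(4,\wedge^2T)$. An injective map $W^*\to\wedge^2T$, taken modulo $\GO_4$, is the same
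as a point $\Pi\in\Gr$ together with a smooth quadric in $\mP(\Pi)$. Hence
\[
\SU_4\sim\mP(\Sym^2\sU^*)/\PGL(T).
\]

Write $T=R_1\oplus R_2\oplus R_3$, with standard generators $\epsilon_i$ of $\wedge^2R_i$, and
consider the pencil
\[
\Pi_0=\Bigl\{\sum t_i\epsilon_i\Bigm|\sum t_i=0\Bigr\}.
\]
Its three degenerate members determine the $R_i$. It follows that its stabilizer in $\PGL(T)$
is $(\SL_2\wr\fS_3)/\{\pm1\}$. The orbit of $\Pi_0$ has dimension $26$, so it is open in
$\Gr(2,\wedge^2T)$. Under the stabilizer, we have
\[
\wedge^2T/\Pi_0=\mC\oplus\Xi_3,\qquad\det\Pi_0=\sgn.
\]

We claim that $\PGL(T)$ acts generically freely on $\Gr$. A general cubic surface is Pfaffian
\cite{Be} and has no non-trivial automorphism \cite[\S9.5]{Do}. So an element stabilizing a
general $\Pi$ acts trivially on $\mP(\Pi)$, and it has a representative in $\GL(T)$ which fixes
$\Pi$ pointwise. We may assume that $\Pi\supset\Pi_0$. The representative then lies in
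$\SL_2^3$ and fixes two general elements of $\Xi_3$. It is $\pm1$ by Lemma \ref{free}, which
proves the claim.

A scalar $\zeta\in\SL(T)$ acts by $\zeta^2$ on both $\sU$ and $\det\sU$. So
$\sU\otimes(\det\sU)^{-1}$ is $\PGL(T)$-linearized, and the no-name lemma gives
\begin{equation}\label{nine}
\SU_4\sim\Gr/\PGL(T)\times\mA^9.
\end{equation}

Let $Y$ be the variety of triples $(\Pi_2,\omega,\omega')$, where $\Pi_2\in\Gr(2,\wedge^2T)$ and
$\omega,\omega'\in(\wedge^2T/\Pi_2)\otimes\det\Pi_2$. The scalars of $\SL(T)$ act trivially on
$Y$. A general triple spans a point of $\Gr$. In this way $Y$ is equivariantly birational to a
linearized vector bundle of rank four over the Grassmann bundle $\Gr(2,\sU)$. Hence
\begin{equation}\label{eight}
Y/\PGL(T)\sim\Gr/\PGL(T)\times\mA^8.
\end{equation}
On the other hand, slicing at $\Pi_0$ gives
\[
Y/\PGL(T)\sim\bigl(\sgn\oplus(\Xi_3\otimes\sgn)\bigr)^{2}/(\SL_2\wr\fS_3).
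\]
Multiplying by one of the coordinates on $\sgn^2$ removes the twist of the two copies of
$\Xi_3$. By Lemma \ref{free} and the no-name lemma, this quotient is birational to
$\Xi_3^2/(\SL_2\wr\fS_3)\times\mA^2$. With \eqref{nine} and \eqref{eight} we get the first
assertion. The second follows from Proposition \ref{key}.
\end{proof}

\subsection{Genus $6$}~

We return to the notation of Proposition \ref{model6}. The center of $\SL(U_i)$ acts on $N$ in
the same way as the center of $\SL(R_i)$. So $\PGL_2\wr\fS_5$ acts birationally on
$X'=X/\Gamma^0$, and we choose a model of $X'$ on which the action is regular. This group
contains two copies of $\fS_5$. One is $\Aut S$, and the other is the subgroup $\fS_5^{0}$ which
only permutes the factors. Proposition \ref{model6} says that $\SU_6\sim X'/\Aut S$.

\begin{lem}\label{untwist}
The actions of $\Aut S$ and of $\fS_5^0$ on $X'$ are birationally conjugate.
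\end{lem}

\begin{proof}
Both subgroups induce the same action of $\fS_5$ on $X''=X'/\PGL_2^5$. We first show that this
action is faithful. The rational map
\[
L\mapsto\Bigl[\det\Bigl(\sum t_iq_i\Bigr)_{|L}\Bigr]\in\mP(\mC[t_1,\dots,t_5]_{10})
\]
factors through $X''$ and is $\fS_5$-equivariant. In \eqref{chart}, take $x_{12}$, $x_{34}$,
$x_{35}$, $x_{45}$ to be the identity matrix, and the other $x_{ij}$ with $i<j$ to be zero. The
value of the map is then
\[
[(t_1-t_2)^4(t_3-t_4)^2(t_3-t_5)^2(t_4-t_5)^2].
\]
This point is not fixed by the alternating group, so the action is faithful.

The stabilizer $\fS_4\subset\Aut S$ of $c_1$ permutes the three singular fibers of
$S\to\mP(U_1)$. It therefore acts on $\mP(U_1)$ through a copy of $\fS_3$ in $\PGL_2$, and this
action lifts to $U_1$. By the no-name lemma, the bundle $X''\times U_1$ is $\fS_4$-equivariantly
trivial over a dense open set. Transporting a trivialization by $\Aut S$, we obtain a rational
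map $b\colon X''\dashrightarrow\PGL_2^5$ such that
\[
b(\sigma x)\,\sigma=\sigma^0\,b(x)\qquad(\sigma\in\Aut S),
\]
where $\sigma^0\in\fS_5^0$ is the permutation underlying $\sigma$.

Regard $b$ as a $\PGL_2^5$-invariant map on $X'$. Then $x\mapsto b(x)x$ is a birational
automorphism of $X'$, with inverse $x\mapsto b(x)^{-1}x$. It conjugates $\sigma$ to $\sigma^0$.
\end{proof}

\begin{prop}\label{g6}
We have $\SU_6\sim\Xi_5/(\SL_2\wr\fS_5)\times\mA^5$. In particular, $\SU_6$ is rational.
\end{prop}

\begin{proof}
By Lemma \ref{untwist}, $\SU_6\sim X/(\Gamma^0\rtimes\fS_5^0)$. This group preserves the affine
chart $\wedge^2R$ of $X$ and acts linearly on it. Hence
\[
\SU_6\sim(\mC^5\oplus\Xi_5)/(\SL_2\wr\fS_5).
\]
The first assertion follows from Lemma \ref{free} and the no-name lemma, and the second from
Proposition \ref{key}.
\end{proof}

\subsection{Conclusion}~

Propositions \ref{g2}, \ref{g3}, \ref{g4}, \ref{g5} and \ref{g6} together prove Theorem
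\ref{main}. We end with a consequence.

\begin{cor}
Let $3\le g\le6$. The moduli spaces of triples $(C,F,\theta)$ and $(C,F,\nabla)$ are rational.
Here $(C,F)\in\SU_g$, $\theta$ is a traceless Higgs field on $F$, and $\nabla$ is a holomorphic
$\SL_2$-connection on $F$.
\end{cor}

\begin{proof}
Over the open set where $C$ has no non-trivial automorphism, the first space is the relative
cotangent bundle of $\SU_g\to\sM_g$. The second is a torsor under this vector bundle. Both are
therefore birational to $\SU_g\times\mA^{3g-3}$.
\end{proof}

\end{document}
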